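\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Kurano's theorem on negative curves]{An elementary proof of Kurano's
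theorem on negative curves of blown-up toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible Laurent polynomial in two variables which vanishes to order $r\ge2$
at $(1,1)$, and whose Newton polygon has area below $r^2/2$, defines a negative
curve on a blown-up toric surface. A theorem of Kurano links the rationality of
this curve, the positivity of the anticanonical divisor, and the Noetherian
property of the Cox ring and of a symbolic Rees ring.

We prove the whole theorem from the Riemann--Roch formula, without contracting any
curve and without quoting any theorem on Mori dream spaces. The argument includes a
short proof, valid in every characteristic, that a smooth rational surface with big
anticanonical divisor has a finitely generated Cox ring.
\end{abstract}

\maketitle

\section{Introduction}

Cowsik \cite{Cow} asked whether the symbolic Rees ring of a prime ideal in a regular
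local ring is Noetherian. The answer is negative, and in characteristic zero it is
negative already for ideals of space monomial curves \cite{GNW}. For these ideals
Huneke \cite{Hu} gave an algebraic criterion, and Cutkosky \cite{Cu} translated the
question into one about the blow-up of a weighted projective plane at a general
point. There the answer is largely governed by a curve of negative
self-intersection other than the exceptional curve.

Kurano \cite{Ku} studied such a curve through its equation on the torus. Let $k$ be
a field, and put $\Lambda=k[v^{\pm1},w^{\pm1}]$ and $\fm=(v-1,w-1)\Lambda$. The
equation is an irreducible element of $\fm^r$ whose Newton polygon has area less than
$r^2/2$, and he calls any such element an \emph{$r$-nct}. These curves were
investigated further by Laface--Ugaglia \cite{LU} and by
Gonz\'alez-Anaya--Gonz\'alez--Karu \cite{GGK}, who found examples of positive
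arithmetic genus. Our purpose is to give a simpler proof of the main theorem of
\cite{Ku}.

To a convex lattice polygon $P\subset\bR^2$ of area $|P|>0$ we attach its Ehrhart
ring and a prime ideal,
\[
\cE(P)=\bigoplus_{d\ge0}\ \bigoplus_{(\alpha,\beta)\in dP\cap\bZ^2}
k\,v^\alpha w^\beta\lambda^d\subset\Lambda[\lambda],
\qquad \fp=\cE(P)\cap\fm\Lambda[\lambda].
\]
The extended symbolic Rees ring of $\fp$ is
$R'_s(\fp)=\bigoplus_{m\in\bZ}\fp^{(m)}t^m$, where $\fp^{(m)}=\cE(P)$ for $m\le0$.
Let $Y$ be the blow-up of the toric surface $X=\Proj\cE(P)$ at the point $e=(1,1)$
defined by $\fp$. Let $\ba_1,\dots,\ba_n$ be the primitive inner normals of the edges
of $P$, in cyclic order, and put
\[
P_{-K}=\{u\in\bR^2\mid\langle u,\ba_i\rangle\ge-1\text{ for all }i\}.
\]

\begin{Theorem}[{Kurano \cite[Theorem 1.1]{Ku}}]\label{main}
Let $\varphi$ be an $r$-nct over a field $k$, with $r\ge2$, and take for $P$ its
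Newton polygon. Write $I$ and $B$ for the numbers of interior and of boundary lattice
points of $P$, and $C\subset Y$ for the proper transform of $V_+(\varphi\lambda)$.
Number the following statements.
\begin{enumerate}
\item $-K_Y$ is nef and big.
\item $-K_Y$ is nef.
\item $K_Y^2>0$.
\item $|P_{-K}|>1/2$.
\item $-K_Y$ is big.
\item $\Cox(Y)$ is Noetherian.
\item $B\ge r$.
\item $H^0(Y,\cO_Y(K_Y+jC))=0$ for every $j>0$.
\item $I=r(r-1)/2$.
\item $R'_s(\fp)$ is Noetherian.
\item $C\simeq\bP^1_k$.
\end{enumerate}
They are related as follows.
\begin{itemize}
\item[(a)] We have
\begin{gather*}
(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)\Rightarrow(10),
\qquad (1)\Rightarrow(2)\Rightarrow(7)\Rightarrow(8),\\
(5)\Rightarrow(8),\qquad (11)\Rightarrow(9)\Leftrightarrow(8)\Rightarrow(10).
\end{gather*}
The first chain holds for every convex lattice polygon $P$ of positive area.
\item[(b)] Over an algebraically closed field, $(9)\Leftrightarrow(11)$.
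\item[(c)] In positive characteristic, $(10)$ always holds.
\end{itemize}
\end{Theorem}

The depth of the theorem lies in $(5)\Rightarrow(6)$, $(8)\Rightarrow(10)$ and (c).
In \cite{Ku} these are treated in three different ways. The first is deduced from
Okawa's theorem on images of Mori dream spaces \cite{Ok} and from the theorem of
Testa--V\'arilly-Alvarado--Velasco \cite{TVV} on rational surfaces with big
anticanonical divisor. The proof in \cite{TVV} rests in turn on a polyhedrality
result of Nakayama \cite{Na}, the Perron--Frobenius theorem and Artin's
contractibility criterion \cite{Ar}. The second is obtained by contracting $C$ to a
rational singularity, and for the third the reader is referred to the method of
\cite{Cu}. In addition, the multiplicity and the geometric irreducibility of
$\varphi$ are established beforehand, using multiplicities in $\cE(P)$, derivations
and the Brunn--Minkowski inequality.

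We use none of these results. All three assertions follow from one observation: if
$H^1(U)=0$ and $\Gamma$ is a curve with $(U-K).\Gamma>0$, then $H^1(U+\Gamma)=0$. For
$(8)\Rightarrow(10)$ and (c) we apply it repeatedly with $\Gamma=C$. For
$(5)\Rightarrow(6)$ the point is that, when $-K$ is big, a suitable $\Gamma$ is
always available until a given nef divisor is reached (Lemma \ref{key}).
Polyhedrality of the nef cone follows by examining a curve of least degree, and the
multiplicity of $\varphi$ is read off from the genus formula. Besides elementary
toric geometry, the inputs are Riemann--Roch, Serre duality, adjunction, the basic
properties of nef and big divisors, Gordan's lemma, and the coherence of direct
images under projective morphisms.

Several of the ideas are borrowed. Adding the components of a divisor one at a time
is the method of Artin \cite{Ar} and Laufer \cite{La}. The proof of Proposition
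\ref{cone} combines Castelnuovo's use of adjoint systems with an elementary form of
Mori's breaking of rational curves \cite{Mo}. The use of finite fields and of
Frobenius in Proposition \ref{semiample} comes from \cite{Ar,Cu,Ke}. Lemma
\ref{fg} is the standard criterion of \cite{Za,HK,GM}, in the form used in
\cite{TVV}. Passing to a smooth model with the same polygon $P_{-K}$ is taken from
\cite{Ku}, as are the short arguments for the implications other than the three
above; we include them for completeness. Finally, \cite{TVV} reports an independent
proof of its main theorem by Chen and Schnell, whose manuscript we have not seen.

Section 2 fixes notation and proves two general lemmas, Section 3 computes the
invariants of $C$, and Section 4 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

A curve is reduced and irreducible, and we write $H^i(L)$ for the cohomology of the
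sheaf of a divisor $L$. A divisor is \emph{semiample} if some positive multiple is
base point free. For a group $G$ of divisors on a normal surface $S$ we put
$R(S,G)=\bigoplus_{L\in G}H^0(L)$.

Let $P$ be any convex lattice polygon of positive area. Refine the fan of $X$ by
taking as ray generators all primitive vectors $\bb$ that lie in one of the triangles
with vertices $0,\ba_i,\ba_{i+1}$. Two consecutive such vectors form with $0$ a
triangle containing no further lattice point, so they are a basis of $\bZ^2$. The
resulting toric surface $\tX$ is therefore smooth. By convexity, the inequalities
$\langle u,\bb\rangle\ge-1$ all hold on $P_{-K}$, so $X$ and $\tX$ have the same
anticanonical polygon. Let $\tY$ be the blow-up of $\tX$ at $e$. The morphism
$\tY\to Y$ is an isomorphism except over the torus-fixed points.

We use the same letters for divisors on $Y$ and on $\tY$. Thus $E$ is the exceptional
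curve over $e$, $D_\bb$ is the boundary curve with ray generator $\bb$, and
\[
K=E-\sum_\bb D_\bb,\qquad H=-\sum_\bb\Bigl(\min_{u\in P}\langle u,\bb\rangle\Bigr)D_\bb .
\]
The divisor $H$ is the pull-back of $\cO_X(1)$, so it is base point free, and
$H^2=2|P|$. The number $H.D_\bb$ is the lattice length of the face of $P$ with inner
normal $\bb$.

For $\Omega\subset\bR^2$ let $\cL(\Omega,m)$ be the space of elements of $\fm^m$ whose
exponents lie in $\Omega$, where $\fm^m=\Lambda$ for $m\le0$. The sections of
$\sum c_\bb D_\bb-mE$ form the space $\cL(\Omega,m)$ with $\Omega$ given by
$\langle u,\bb\rangle\ge-c_\bb$. Hence, \emph{both on $Y$ and on $\tY$},
\begin{equation}\label{sections}
\begin{aligned}
H^0(dH-mE)&=\cL(dP,m)&&(d\ge0),\\
H^0(K+dH-mE)&=\cL(dP^\circ,m-1)&&(d>0),\\
H^0(-jK)&=\cL(jP_{-K},j)&&(j>0),
\end{aligned}
\end{equation}
where $P^\circ$ is the interior of $P$. Also $H^0(dH-mE)=0$ for $d<0$.

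No monomial lies in $\fp$. Inverting the monomials of $\cE(P)$ gives
$\Lambda[\lambda^{\pm1}]$, where $\fp$ generates the prime $(v-1,w-1)$, whose powers
are primary. So $\fp^{(m)}=\cE(P)\cap\fm^m\Lambda[\lambda]$, and \eqref{sections} gives
\begin{equation}\label{rees}
R'_s(\fp)\simeq R(Y,\bZ H+\bZ E)\simeq R(\tY,\bZ H+\bZ E).
\end{equation}

Let $G_Y$ and $G_{\tY}$ be the groups generated by $E$ and the boundary curves. They
map onto the divisor class groups, because the torus has trivial class group. The ring
$\Cox(Y)$ is the quotient of $R(Y,G_Y)$ in which the summands of linearly equivalent
divisors are identified through multiplication by monomials. Pushing divisors forward
defines a ring homomorphism $R(\tY,G_{\tY})\to R(Y,G_Y)$. It is onto, since a section
on $Y$ becomes a section on $\tY$ once we allow poles of high order along the new
boundary curves. Thus
\begin{equation}\label{cox}
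\Cox(Y)\text{ is a quotient of }R(\tY,G_{\tY}).
\end{equation}
All these spaces and rings are obtained from those over the prime field $k_0$ of $k$
by extension of scalars. In particular, finite generation of the rings can be checked
over the algebraic closure $\bar k$.

From now on $S$ denotes a smooth projective rational surface over an algebraically
closed field, with canonical divisor $K$. Then $H^1(\cO_S)=H^2(\cO_S)=H^0(K)=0$ and
$\chi(L)=1+\frac12L.(L-K)$. If $Z$ is a nonzero effective divisor, then
$h^2(K+Z)=h^0(-Z)=0$, whence
\begin{equation}\label{adjoint}
h^0(K+Z)\ge1+\tfrac12(K+Z).Z .
\end{equation}
When $Z$ is a curve, the right side is its arithmetic genus $p_a(Z)$.

\begin{Lemma}\label{step}
Let $U$ be a divisor and $\Gamma$ a curve on $S$. If $H^1(U)=0$ and $(U-K).\Gamma>0$,
then $H^1(U+\Gamma)=0$.
\end{Lemma}

\begin{proof}
The sequence $H^1(U)\to H^1(U+\Gamma)\to H^1(\cO_\Gamma(U+\Gamma))$ is exact. Its last
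term is dual to $H^0(\cO_\Gamma(K-U))$, which vanishes because the degree is negative.
\end{proof}

\begin{Lemma}\label{fg}
Let $G$ be a finitely generated group of divisors on $S$, and let
$\Gamma_1,\dots,\Gamma_l$ be curves, each linearly equivalent to an element of $G$.
Suppose that every element of
\[
M=\{L\in G\mid L.\Gamma_i\ge0\text{ for all }i\}
\]
is semiample. Then the algebra $R(S,G)$ is finitely generated.
\end{Lemma}

\begin{proof}
By Gordan's lemma the monoid $M$ has finitely many generators $L_j$. Choose $c>0$ such
that each $cL_j$ is base point free. Sending variables $x_1,\dots,x_b$ to bases of
the spaces $H^0(cL_j)$ makes
\[
\mathcal R=\bigoplus_{d_j\ge0}\cO_S\Bigl(\sum_jd_jL_j\Bigr)
\]
an algebra over $\cO_S[x_1,\dots,x_b]$. As a module it is generated by the summands
with all $d_j<c$. It is therefore a coherent sheaf on $S\times\mathbb A^b$, which is
projective over $\mathbb A^b$, and so $H^0(\mathcal R)$ is a finite module over the
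polynomial ring in $x_1,\dots,x_b$. Hence its quotient
$R_M=\bigoplus_{L\in M}H^0(L)$ is a finitely generated algebra.

Let $\gamma_i\in R(S,G)$ be a section cutting out $\Gamma_i$. If $L\in G\setminus M$,
then $L.\Gamma_i<0$ for some $i$, and $\gamma_i$ divides every section of $L$.
Division by $\gamma_i$ lowers the degree with respect to an ample divisor. By induction
on this degree, $R(S,G)=R_M[\gamma_1,\dots,\gamma_l]$.
\end{proof}

\section{The curve defined by an $r$-nct}

\begin{Definition}[\cite{Ku}]
The Newton polygon of $\varphi\in\Lambda$ is the convex hull $P$ of its exponents. We
call $\varphi$ an \emph{$r$-nct} if it is irreducible, $\varphi\in\fm^r$ and
$2|P|<r^2$.
\end{Definition}

Let $\varphi$ be an $r$-nct with $r\ge2$. Then $|P|>0$. Otherwise $\varphi$ would be a
unit times a polynomial in one monomial $z$ with primitive exponent, and $(z-1)^r$
would divide it.

The vertices of $P$ are exponents of $\varphi$, so $V_+(\varphi\lambda)$ contains no
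torus-fixed point. It is thus the closure of the integral curve $\varphi=0$ of the
torus, and $\tY\to Y$ is an isomorphism over a neighbourhood of $C$. We regard $C$ as
a curve on $\tY$ as well.

\begin{Proposition}\label{numbers}
The curve $C$ is geometrically integral and defined over $k_0$. We have
$C\sim H-rE$ and
\[
C^2=2|P|-r^2<0,\qquad K.C=r-B,\qquad p_a(C)=I-\frac{r(r-1)}2 .
\]
\end{Proposition}

\begin{proof}
Let $m\ge r$ be the order of $\varphi$ at $e$. Then $C\sim H-mE$, so
$C^2=2|P|-m^2<0$ and $K.C=m-B$.

Over $\bar k$, some component $\Gamma$ of $C$ has $\Gamma^2<0$. It is the only member
of $|L|$ for some $L\in G_{\tY}$. Since $H^0(L)$ has a basis over $k_0$, the divisor
$\Gamma$ is defined over $k_0$. As $C$ is integral over $k$, it follows that
$C_{\bar k}=\Gamma$.

Adjunction and Pick's formula $2|P|=2I+B-2$ now give $0\le p_a(C)=I-m(m-1)/2$. Since
$B\ge3$, we obtain $m(m-1)\le2I<2|P|<r^2$, which forces $m=r$.
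\end{proof}

The formulas for $C^2$ and $p_a(C)$ are well known; see \cite[\S4]{Ku} and
\cite[\S1]{LU}.

\section{Finite generation of the Cox ring and of the symbolic Rees ring}

We first treat a surface $S$ as in Section 2 with $-K$ big. By Kodaira's lemma, a big
divisor has a multiple that is the sum of an ample and an effective divisor. So we
may fix $a>0$ and effective divisors $A$ and $F$, with $A$ ample, such that
\begin{equation}\label{kodaira}
-aK\sim A+F .
\end{equation}
In particular $A.K<0$.

\begin{Lemma}\label{key}
Assume that $-K$ is big. Let $U$ and $Z\ne0$ be effective divisors such that $U+Z$ is
nef. Then $(U-K).\Gamma>0$ for some component $\Gamma$ of $Z$.
\end{Lemma}

\begin{proof}
It suffices to find an effective divisor $Q$, supported on $Z$, with $(U-K).Q>0$. If
$(K+Z).Z<0$ we take $Q=Z$, because
\[
(U-K).Z=(U+Z).Z-(K+Z).Z>0 .
\]
Otherwise $K+Z$ has a nonzero section by \eqref{adjoint}, so $Z=(K+Z)+(-K)$ is big.
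Choose $j$ with $\dim|jZ|>0$, and let $Q$ be $jZ$ minus the fixed part of $|jZ|$. Then
$Q$ is effective, nonzero, nef and supported on $Z$, and
$a(U-K).Q=(aU+F).Q+A.Q>0$.
\end{proof}

\begin{Proposition}\label{free}
Assume that $-K$ is big, and let $L$ be nef. Then $H^1(L)=0$ and $2L$ is base point
free.
\end{Proposition}

\begin{proof}
We have $L^2\ge0$ and $-K.L\ge0$, and $H^2(L)=0$ since $A.(K-L)<0$. So $h^0(L)\ge1$ by
Riemann--Roch. We may assume $L\not\sim0$.

Suppose that $L\sim U+Z$ with $U$ and $Z\neq0$ effective and $H^1(U)=0$. By Lemmas
\ref{key} and \ref{step} we can transfer the components of $Z$ to $U$ one at a time,
keeping $H^1$ equal to zero. We conclude that $H^1(L)=0$, and that the component
$\Gamma$ of $Z$ transferred last satisfies
\begin{equation}\label{last}
H^1(L-\Gamma)=0,\qquad L.\Gamma>(K+\Gamma).\Gamma=2p_a(\Gamma)-2 .
\end{equation}
The choice $U=0$ shows that $H^1$ vanishes for every nef divisor.

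Suppose next that $|L|$ has a fixed part $Z\ne0$. A member $U$ of the moving part is
nef, so $H^1(U)=0$, and \eqref{last} holds for some component $\Gamma$ of $Z$. Then
\[
L.\Gamma\ge\max\{0,\,2p_a(\Gamma)-1\}\ge p_a(\Gamma),
\]
so $\cO_\Gamma(L)$ has a nonzero section. This section extends to $S$ by \eqref{last},
which is absurd because $\Gamma$ is a fixed component.

Hence $L$ has two sections whose common zero scheme $\Xi$ is finite, possibly empty.
Their Koszul complex
\[
0\to\cO_S\to\cO_S(L)^{\oplus2}\to\mathcal I_\Xi(2L)\to0
\]
gives $H^1(\mathcal I_\Xi(2L))=0$. So $H^0(2L)\to H^0(\cO_\Xi(2L))$ is onto, and $2L$
has no base point on $\Xi$. It clearly has none outside $\Xi$.
\end{proof}

\begin{Proposition}\label{cone}
Assume that $-K$ is big. There are finitely many curves $\Gamma_1,\dots,\Gamma_l$ such
that every divisor $L$ with $L.\Gamma_i\ge0$ for all $i$ is nef.
\end{Proposition}

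\begin{proof}
We measure degrees by $A$. Choose $c\ge3a$ such that all components of $A+F$ have
degree at most $c$. The curves $\Gamma$ of degree at most $c$ fall into finitely many
numerical classes. Indeed, take ample divisors $A_j$ spanning the N\'eron--Severi
space and $t$ with all $tA-A_j$ ample; the integers $A_j.\Gamma$ lie between $0$ and
$tc$ and determine the class. Let $\Gamma_1,\dots,\Gamma_l$ be such curves, one from
each class.

Let $L.\Gamma_i\ge0$ for all $i$. Then $L.K\le0$ by \eqref{kodaira}. Suppose that $L$
is not nef, and take a curve $\Gamma$ of least degree with $L.\Gamma<0$. Every
effective divisor of smaller degree then meets $L$ non-negatively. The divisor
$K+\Gamma$ has smaller degree and $L.(K+\Gamma)<0$, so it has no nonzero section. By
\eqref{adjoint}, $p_a(\Gamma)=0$.

Since $A.\Gamma>c$, the curve $\Gamma$ is not a component of $F$, and
$-K.\Gamma\ge A.\Gamma/a>3$. As $h^2(\Gamma)=h^0(K-\Gamma)=0$ and
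$\Gamma^2=-K.\Gamma-2$, Riemann--Roch gives $h^0(\Gamma)\ge-K.\Gamma\ge4$. A double
point imposes three linear conditions, so $|\Gamma|$ has a singular member. An
integral curve of arithmetic genus zero is smooth, so this member is a sum of two
nonzero effective divisors. Both have smaller degree than $\Gamma$. Therefore
$L.\Gamma\ge0$, a contradiction.
\end{proof}

We return to the $r$-nct $\varphi$. On $\tY$ put
\[
\nu=H.C=2|P|,\qquad s=-C^2>0,\qquad g=p_a(C),\qquad N=sH+\nu C,
\]
so that $N.C=0$.

\begin{Proposition}\label{semiample}
Let $k$ be algebraically closed. If $g=0$, or if $k$ has characteristic $p>0$, then
$N$ is semiample.
\end{Proposition}

\begin{proof}
We first find positive integers $\ell$ and $q$, with $q\ge2g$, such that
$\cO_{qC}(q\ell N)$ is trivial. If $g=0$, then $C\simeq\bP^1$ and $\ell=q=1$ will do.

In characteristic $p$, both $C$ and $N$ are defined over $\mathbb F_p$. Over
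$\mathbb F_p$ the curve $C$ carries only finitely many line bundles of degree zero.
Indeed, after twisting by a fixed line bundle of degree $d\ge g$, each has a nonzero
section, and so is determined by one of the finitely many closed subschemes of length
$d$. Hence $\cO_C(\ell N)$ is trivial for some $\ell>0$. Lift a generator locally to
sections $\sigma_i$ of $\cO_{\tY}(\ell N)$, and let $q\ge2g$ be a power of $p$. Since
$\sigma_i^q-\sigma_j^q=(\sigma_i-\sigma_j)^q$ vanishes on $qC$, the $\sigma_i^q$ glue
to a generator of $\cO_{qC}(q\ell N)$.

Now put $U_j=q\ell N-jC$. For $j=q\ell\nu$ this is the divisor $q\ell sH$, and
$H^1(q\ell sH)=0$. (This is the usual toric vanishing. It also follows from
Proposition \ref{free} on $\tX$, where $-K$ is big as $|P_{-K}|>0$, because blowing up
a point does not change the cohomology of a line bundle.) For $j>q$ we have
\[
(U_j-K).C=(j-1)s-(2g-2)\ge q-(2g-2)>0 .
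\]
By Lemma \ref{step} and descending induction on $j$, we get $H^1(q\ell N-qC)=0$. The
generator of $\cO_{qC}(q\ell N)$ therefore extends to $\tY$, and $q\ell N$ has no base
point on $C$. It has none outside $C$, because $H$ is base point free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the first chain in (a), for an arbitrary $P$.

$(1)\Rightarrow(3)$. A nef and big divisor has positive self-intersection.

$(3)\Rightarrow(4)$. Let $j>0$ be such that $jK_X$ is Cartier. Since
$h^2(-jK_X)=h^0((j+1)K_X)=0$, Riemann--Roch gives
\[
\#(jP_{-K}\cap\bZ^2)=h^0(-jK_X)\ge\tfrac12K_X^2\,j^2+O(j).
\]
Letting $j$ grow, we obtain $2|P_{-K}|\ge K_X^2=K_Y^2+1>1$.

$(4)\Rightarrow(5)$. Membership in $\fm^j$ imposes $j(j+1)/2$ linear conditions. So
$h^0(-jK_Y)\ge(|P_{-K}|-\frac12)j^2+O(j)$ by \eqref{sections}.

$(5)\Rightarrow(6)$. By \eqref{sections}, $-K_{\tY}$ is big. Over $\bar k$, apply Lemma
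\ref{fg} to $G_{\tY}$ and the curves of Proposition \ref{cone}. The elements of $M$ are
nef, hence semiample by Proposition \ref{free}. So $R(\tY,G_{\tY})$ is finitely
generated, and so is $\Cox(Y)$ by \eqref{cox}.

$(6)\Rightarrow(10)$. The classes of $H$ and $E$ are independent. By \eqref{rees},
$R'_s(\fp)$ is the part of $\Cox(Y)$ with degrees in the subgroup $\bZ H\oplus\bZ E$
of $\Cl(Y)$. It is thus a direct summand of $\Cox(Y)$ as an $R'_s(\fp)$-module. Each of
its ideals is then the contraction of its extension, so it is Noetherian.

Now let $P$ be the Newton polygon of $\varphi$. By Proposition \ref{numbers},
statement (9) says that $g=0$. By \eqref{sections}, statements (5) and (8) can be
tested on $\tY$, and they are unaffected by extension of $k$.

$(11)\Rightarrow(9)$ and (b). The projective line has arithmetic genus zero, and over
an algebraically closed field it is the only projective curve that does.

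$(8)\Leftrightarrow(9)$. By \eqref{adjoint} we have $g\le h^0(K+C)$, so (8) implies
(9). If $g=0$, then $(K+jC).C=-2+(j-1)C^2<0$ for all $j>0$. Hence
$h^0(K+jC)=h^0(K+(j-1)C)=\dots=h^0(K)=0$.

$(1)\Rightarrow(2)\Rightarrow(7)\Rightarrow(8)$. The first step is trivial, and the
second holds because $-K_Y.C=B-r$. If $B\ge r$, then $2g-2=C^2+r-B<0$. So $g=0$, which
gives (8).

$(5)\Rightarrow(8)$. If $K+jC$ had a nonzero section, then $jC=(K+jC)+(-K)$ would be
big. But $C^2<0$, so every positive multiple of $C$ has $h^0=1$.

$(8)\Rightarrow(10)$ and (c). We may pass to $\bar k$, and in both cases $N$ is
semiample by Proposition \ref{semiample}. Any $L\in\bZ H+\bZ E$ is $\bQ$-linearly
equivalent to $\alpha H+\beta N$ for some $\alpha,\beta\in\bQ$, and then
\[
L.C=\alpha\nu,\qquad L.E=\beta\nu r .
\]
If both numbers are non-negative, then $\alpha,\beta\ge0$ and $L$ is semiample. Lemma
\ref{fg}, applied on $\tY$ to $G=\bZ H+\bZ E$ and the two curves $C$ and $E$, shows that
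the ring \eqref{rees} is finitely generated.
\end{proof}

\begin{Remark}
Lemma \ref{fg} and Propositions \ref{free} and \ref{cone} use no toric geometry.
Together they prove the theorem of \cite{TVV}: every smooth projective rational
surface with big anticanonical divisor, over an algebraically closed field, has a
finitely generated Cox ring. The factor $2$ in Proposition \ref{free} is needed, as
the anticanonical system of a del Pezzo surface of degree one shows. When $-K$ is
effective, more precise results on nef linear systems are due to Harbourne \cite{Ha}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{Some numerical criteria for contractability of curves on
algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{Cow} R. C. Cowsik, \emph{Symbolic powers and number of defining equations},
in: Algebra and its applications (New Delhi, 1981), Lecture Notes in Pure and Appl.
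Math. \textbf{91}, Dekker, 13--14.

\bibitem{Cu} S. D. Cutkosky, \emph{Symbolic algebras of monomial primes}, J. Reine
Angew. Math. \textbf{416} (1991), 71--89.

\bibitem{GM} C. Galindo and F. Monserrat, \emph{The total coordinate ring of a smooth
projective surface}, J. Algebra \textbf{284} (2005), 91--101.

\bibitem{GGK} J. Gonz\'alez-Anaya, J. L. Gonz\'alez and K. Karu, \emph{The geography
of negative curves}, arXiv:2104.03950.

\bibitem{GNW} S. Goto, K. Nishida and K.-i. Watanabe, \emph{Non-Cohen--Macaulay
symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question},
Proc. Amer. Math. Soc. \textbf{120} (1994), 383--392.

\bibitem{Ha} B. Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math.
Soc. \textbf{349} (1997), 1191--1208.

\bibitem{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J.
\textbf{48} (2000), 331--348.

\bibitem{Hu} C. Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J.
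\textbf{34} (1987), 293--318.

\bibitem{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive
characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem{Ku} K. Kurano, \emph{Equations of negative curves of blow-ups of Ehrhart rings
of rational convex polygons}, J. Algebra \textbf{590} (2022). Numbering follows
arXiv:2101.02448.

\bibitem{LU} A. Laface and L. Ugaglia, \emph{On intrinsic negative curves},
arXiv:2102.09034.

\bibitem{La} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94}
(1972), 597--608.

\bibitem{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically
effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem{Na} N. Nakayama, \emph{Classification of log del Pezzo surfaces of index two},
J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 293--498.

\bibitem{Ok} S. Okawa, \emph{On images of Mori dream spaces}, Math. Ann. \textbf{364}
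(2016), 1315--1342.

\bibitem{TVV} D. Testa, A. V\'arilly-Alvarado and M. Velasco, \emph{Big rational
surfaces}, Math. Ann. \textbf{351} (2011), 95--107.

\bibitem{Za} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an
effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
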